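\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\hC}{\hat{\mathcal{C}}}
\newcommand{\KR}{\mathbf{KRegFrm}}
\newcommand{\Frm}{\mathbf{Frm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wi}{\triangleleft}
\newcommand{\Dn}{{\Downarrow}}
\newcommand{\tA}{\widetilde{A}}

\begin{document}

\title{A direct description of compact Hausdorff locales in presheaf toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the theorem of Henry and Townsend identifying compact Hausdorff locales in the topos of presheaves on a small category $\C$ with $\C$-indexed diagrams of compact Hausdorff locales.
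\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the equivalence
\[
\KR_{\hC} \simeq [\C^{op},\KR],
\]
which is due to Henry and Townsend \cite{HT}. Here $\C$ is an arbitrary small category, $\hC$ is its topos of presheaves, and $\KR$ and $\KR_{\hC}$ denote the categories of compact regular frames in $\mathbf{Set}$ and in $\hC$. In any topos, a compact locale has closed diagonal exactly when its frame is regular \cite{Vermeulen}, so the statement about locales follows on passing to opposite categories.

The difficulty is that, for $L$ in $\KR_{\hC}$, the frames of sections $L(a)$ need not be regular. Henry and Townsend treat them as normal distributive lattices and complete them. They develop this completion, apply it inside $\hC$, compute the result as a lax limit, and then obtain the last isomorphism from a calculus of lax natural transformations.

We keep their functor $A \mapsto \tA$ from right to left, but invert it by taking a subframe instead of a completion. For $x \in L(a)$, let $r(x)$ be the join of the elements well inside $x$. The fixed points of $r$ form a subframe $A(a)$, and the heart of the proof is that
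\[
x \longmapsto \bigl(r(L(f)x)\bigr)_{f : b \to a}
\]
is an order isomorphism $L(a) \to \tA(a)$. Regularity of $L$ makes it injective, and compactness makes it surjective. Normality, completions and lax natural transformations play no part. The only outside input is the usual Kripke--Joyal reading of the definitions in $\hC$.

The plan is as follows. Section \ref{sec:r} records the elementary properties of $r$, and section \ref{sec:internal} spells out the definitions in $\hC$. Section \ref{sec:tilde} constructs $\tA$ and recovers $A$ from it. Section \ref{sec:main} recovers $L$ from the fixed points of $r$, which proves the theorem, and ends with remarks on earlier work.

\section{The well inside relation}
\label{sec:r}

Lattices have $0$ and $1$, and directed sets are inhabited. In a frame $F$ we write $y \wi x$, and say that $y$ is \emph{well inside} $x$, if some $w$ satisfies $y \wedge w = 0$ and $x \vee w = 1$. We call $w$ a \emph{witness}. This relation implies $y \leq x$ and is preserved by frame homomorphisms. The set $\Dn x = \{ y \mid y \wi x \}$ increases with $x$. It is directed: it contains $0$, and if $w,w'$ witness $y \wi x$ and $y' \wi x$, then $w \wedge w'$ witnesses $y \vee y' \wi x$.

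\begin{definition}
For a frame $F$ and $x \in F$, put
\[
r(x) = \bigvee \Dn x, \qquad RF = \{ x \in F \mid r(x) = x \}.
\]
The frame $F$ is \emph{regular} if $RF = F$. It is \emph{compact} if every directed subset with join $1$ contains $1$.
\end{definition}

\begin{lemma}\label{lem:r}
The map $r$ is monotone, $r(x) \leq x$, and $h(r(x)) \leq r(h(x))$ for every frame homomorphism $h : F \to G$. Moreover $RF$ is a subframe of $F$ and $h(RF) \subseteq RG$. Thus $R$ is a functor $\Frm \to \Frm$.
\end{lemma}

\begin{proof}
The first sentence restates the properties of $\wi$ listed above. It implies that $RF$ is closed under joins and that $h(RF) \subseteq RG$. For finite meets, note that $1 \wi 1$, and that if $w,w'$ witness $y \wi x$ and $y' \wi x'$, then $w \vee w'$ witnesses $y \wedge y' \wi x \wedge x'$. Hence $r(1)=1$ and, by distributivity, $r(x) \wedge r(x') \leq r(x \wedge x')$.
\end{proof}

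\section{Frames in a presheaf topos}
\label{sec:internal}

Throughout, $f : b \to a$ ranges over the arrows of $\C$ into a given object $a$, and $g$ over the arrows into $b$. For a presheaf $X$ and $x \in X(a)$ we write $x \cdot f$ for $X(f)(x)$. We omit the subscripts on components of natural transformations.

An element of the power object $PX$ at stage $a$ is a subpresheaf of $\C(-,a) \times X$, that is, a family
\[
S = (S_f)_{f : b \to a}, \qquad S_f \subseteq X(b), \qquad S_f \cdot g \subseteq S_{fg}.
\]
Restriction is given by $(S \cdot f)_g = S_{fg}$, and $s \in S$ holds at stage $a$ when $s \in S_{\id}$. Images are computed componentwise: $h(S)_f = h(S_f)$ for a natural map $h$. Similarly, when $X$ is a presheaf of lattices and $x \in X(a)$, we have $(x \wedge S)_f = \{ (x \cdot f) \wedge s \mid s \in S_f \}$, and likewise for $x \vee S$.

In the Kripke--Joyal semantics of $\hC$ \cite[VI.6--7]{MM}, equations, conjunctions and existential quantifiers are read at the current stage, while implications and universal quantifiers range over all arrows into it. The usual definitions therefore read as follows.

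\begin{itemize}
\item An \emph{internal frame} is a presheaf of lattices $L$ with a natural map $\bigsqcup : PL \to L$ such that, for all $a$, all $S \in PL(a)$ and all $x \in L(a)$,
\begin{gather}
\bigsqcup S \leq x \iff s \leq x \cdot f \text{ for all } f \text{ and all } s \in S_f, \tag{J}\label{J}\\
x \wedge \bigsqcup S = \bigsqcup (x \wedge S). \tag{D}\label{D}
\end{gather}
A \emph{homomorphism} is a natural lattice homomorphism $h$ with $h(\bigsqcup S) = \bigsqcup h(S)$.

\item A family $S \in PL(a)$ is \emph{directed} if every $S_f$ is. The internal frame $L$ is \emph{compact} if, for all $a$ and all directed $S \in PL(a)$, $\bigsqcup S = 1$ implies $1 \in S_{\id}$.

\item For $x \in L(a)$, the internal set of elements well inside $x$ is the directed family $W(x)$ with $W(x)_f = \Dn(x \cdot f)$, computed in $L(b)$. The internal frame $L$ is \emph{regular} if $x = \bigsqcup W(x)$ for all $a$ and all $x \in L(a)$.
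\end{itemize}

By \eqref{J}, the order determines $\bigsqcup$. So a natural order isomorphism between internal frames is an isomorphism of internal frames.

\begin{lemma}\label{lem:sections}
An internal frame $L$ is a functor $\C^{op} \to \Frm$, and the components of a homomorphism of internal frames are frame homomorphisms. If $L$ is compact, so is each $L(a)$.
\end{lemma}

\begin{proof}
For $T \subseteq L(a)$, define $T^\sharp \in PL(a)$ by $T^\sharp_f = T \cdot f$. By \eqref{J}, $\bigsqcup T^\sharp$ is the join of $T$ in $L(a)$. The operation $T \mapsto T^\sharp$ commutes with $x \wedge -$, with restriction and with homomorphisms, which gives the first sentence. It also preserves directedness, and $T^\sharp_{\id} = T$, which gives the second.
\end{proof}

We thus have a functor $L \mapsto R \circ L$ from internal frames to $[\C^{op},\Frm]$.

\section{Turning presheaves of frames into internal frames}
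\label{sec:tilde}

The following construction, including the maps $\epsilon$ and $\pi$, comes from \cite[\S 3]{HT}. We prove everything that we need about it.

\begin{construction}
For $A : \C^{op} \to \Frm$, define a presheaf $\tA$ by
\[
\tA(a) = \Bigl\{ u \in \prod_{f : b \to a} A(b) \Bigm| u_f \cdot g \leq u_{fg} \text{ for all } f,g \Bigr\},
\qquad (u \cdot f)_g = u_{fg}.
\]
For a morphism $\phi : A \to B$ put $\widetilde{\phi}(u)_f = \phi(u_f)$. Each $\tA(a)$ is a subframe of the product, and there are frame homomorphisms
\[
\epsilon : A(a) \to \tA(a), \quad \epsilon(t)_f = t \cdot f,
\qquad\qquad
\pi : \tA(a) \to A(a), \quad \pi(u) = u_{\id}.
\]
The map $\epsilon$ is natural in $a$ and in $A$. From the definitions,
\[
\pi\epsilon(t) = t, \qquad \epsilon\pi(u) \leq u, \qquad \pi(u \cdot f) = u_f .
\]
In particular, $\pi(u) = 1$ implies $u = 1$.
\end{construction}

\begin{proposition}\label{prop:tilde}
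Let $A : \C^{op} \to \Frm$.

1. $\tA$ is an internal frame, with $(\bigsqcup S)_f = \bigvee \pi(S_f)$, and each $\widetilde{\phi}$ is a homomorphism.

2. If every $A(a)$ is compact, then $\tA$ is compact.

3. If every $A(a)$ is regular, then $\tA$ is regular and $\epsilon$ is an isomorphism $A \to R \circ \tA$.
\end{proposition}

\begin{proof}
1. If $s \in S_f$, then $s \cdot g \in S_{fg}$ and $\pi(s) \cdot g \leq s_g = \pi(s \cdot g)$. So the formula defines an element of $\tA(a)$, and it visibly commutes with restriction.

The inequality $\bigsqcup S \leq u$ says that $\pi(s) \leq u_f$ for all $f$ and all $s \in S_f$. Applied to $s \cdot g \in S_{fg}$, this gives $s_g \leq u_{fg}$ for all $g$, that is, $s \leq u \cdot f$. Conversely, $s \leq u \cdot f$ gives $\pi(s) \leq u_f$. This proves \eqref{J}. The component of \eqref{D} at $f$ is the distributive law of $A(b)$. Finally, $\widetilde{\phi}$ is a natural lattice homomorphism, and it preserves $\bigsqcup$ because $\pi\widetilde{\phi} = \phi\pi$ and $\phi$ preserves joins.

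2. If $S$ is directed and $\bigsqcup S = 1$, then the directed set $\pi(S_{\id})$ has join $1$. So $\pi(s) = 1$ for some $s \in S_{\id}$, and then $s = 1$.

3. We claim that $r = \epsilon\pi$ on $\tA(a)$. Regularity of $A(a)$ and Lemma \ref{lem:r} give
\[
\epsilon\pi(u) = \epsilon\, r(\pi u) \leq r(\epsilon\pi u) \leq r(u).
\]
Conversely, let $w$ witness $v \wi u$. Then $\pi(\epsilon\pi(u) \vee w) = \pi(u \vee w) = 1$, so $\epsilon\pi(u) \vee w = 1$. Hence $v \wi \epsilon\pi(u)$, and the claim follows.

Since $\pi\epsilon$ is the identity, $\epsilon$ is an isomorphism onto the fixed points of $r = \epsilon\pi$. Moreover $\pi r = \pi$, so
\[
\Bigl(\bigsqcup W(u)\Bigr)_f = \pi\, r(u \cdot f) = \pi(u \cdot f) = u_f,
\]
and $\tA$ is regular.
\end{proof}

\begin{example}
Working classically, let $A$ be constant at $\{0,1\}$. The elements of $\tA(a)$ are the characteristic functions of sieves on $a$, so $\tA = \Omega$. The operator $r$ fixes the maximal sieve and sends every other sieve to the empty one. Thus $\Omega(a)$ is usually not regular, although $\Omega$ is.
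\end{example}

\section{Proof of the main theorem}
\label{sec:main}

We use internal compactness in the following form.

\begin{lemma}\label{lem:compact}
Let $L$ be a compact internal frame, let $S \in PL(a)$ be directed, and let $w \in L(a)$. If $w \vee \bigsqcup S = 1$, then $w \vee s = 1$ for some $s \in S_{\id}$.
\end{lemma}

\begin{proof}
The family $w \vee S$ is directed. By \eqref{J}, its join lies above $\bigsqcup S$ and, since $S_{\id}$ is inhabited, above $w$. So its join is $1$, and compactness gives $1 \in (w \vee S)_{\id}$.
\end{proof}

\begin{theorem}[Henry--Townsend]
Let $\C$ be a small category. The functors $L \mapsto R \circ L$ and $A \mapsto \tA$ form an equivalence
\[
\KR_{\hC} \simeq [\C^{op},\KR].
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:tilde}, $A \mapsto \tA$ is a functor $[\C^{op},\KR] \to \KR_{\hC}$, and $R \circ \tA \cong A$ naturally in $A$. Now let $L$ be a compact regular internal frame and put $A = R \circ L$. It remains to show that $L \cong \tA$ naturally in $L$, and that each $A(a)$ is compact and regular. Below, $r$ and $\wi$ are computed in the sections of $L$.

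\medskip
\emph{The map $\theta : L \to \tA$.} Let $w$ witness $y \wi x$ in $L(a)$. Since $x = \bigsqcup W(x)$, Lemma \ref{lem:compact} gives $s \wi x$ with $w \vee s = 1$. Then $w \vee r(x) = 1$, so $y \wi r(x)$. Taking the join over $y$ gives $r(x) \leq r(r(x))$, that is, $r(x) \in A(a)$. As $r(x \cdot f) \cdot g \leq r(x \cdot fg)$ by Lemma \ref{lem:r}, the formula
\[
\theta(x)_f = r(x \cdot f)
\]
defines a monotone natural map $\theta : L \to \tA$.

\medskip
\emph{Its inverse.} For $u \in \tA(a)$, let $D(u) \in PL(a)$ be the directed family $D(u)_f = \{ y \in L(b) \mid y \leq u_f \}$, and put $e(u) = \bigsqcup D(u)$. This is a monotone natural map $e : \tA \to L$, and by \eqref{J}
\begin{equation}\label{e}
e(u) \leq x \iff u_f \leq x \cdot f \text{ for all } f. \tag{$*$}
\end{equation}

We have $e\theta(x) \leq x$ by \eqref{e}. Since $W(x)_f \subseteq D(\theta x)_f$ for all $f$, regularity gives $x \leq e\theta(x)$. So $e\theta$ is the identity.

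Next we show that $r(e(u)) = u_{\id}$. By \eqref{e} we have $u_{\id} \leq e(u)$, so $u_{\id} = r(u_{\id}) \leq r(e(u))$. Conversely, if $w$ witnesses $y \wi e(u)$, then Lemma \ref{lem:compact} applied to $D(u)$ gives $w \vee u_{\id} = 1$, so $y \leq u_{\id}$. Applying the equality just proved to $u \cdot f$, we get
\[
\theta(e(u))_f = r(e(u \cdot f)) = u_f .
\]
So $\theta e$ is the identity too, and $\theta$ is an isomorphism.

\medskip
\emph{Naturality in $L$.} Let $h : L \to M$ be a morphism of $\KR_{\hC}$, and let $\phi : R \circ L \to R \circ M$ be its restriction. The sets $h(D(u))_f$ and $D(\widetilde{\phi}u)_f$ have the same greatest element, $h(u_f)$. By \eqref{J} the two families have the same join, so $h(e(u)) = e(\widetilde{\phi}u)$.

\medskip
\emph{The frames $A(a)$.} Each $A(a)$ is compact, being a subframe of the compact frame $L(a)$. Since $\theta$ is an order isomorphism, $r = \pi\theta : L(a) \to A(a)$ is a frame homomorphism. By Lemma \ref{lem:r} it maps $R(L(a)) = A(a)$ into $R(A(a))$. But it is the identity on $A(a)$. Hence $R(A(a)) = A(a)$, which says that $A(a)$ is regular.
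\end{proof}

\begin{remark}
The proof uses neither choice nor excluded middle, and assumes no limits in $\C$. It yields the same equivalence as \cite{HT}, because the functor $A \mapsto \tA$ is the same. By uniqueness of quasi-inverses, the subframe $R(L(a))$ is therefore isomorphic to the completion $C(L(a))$ used there.
\end{remark}

\begin{remark}
The operator $r$ is classical. On a compact normal frame it is known to be a retraction onto the largest regular subframe; see for instance \cite{Banaschewski}. We have not used this result: in our case, regularity of the fixed points follows from the isomorphism $\theta$. Lemma \ref{lem:compact} is the familiar argument that, in a compact frame, well inside implies way below \cite[VII.3.5]{Stone}. The verification that $e$ inverts $\theta$ is modelled on the standard identification of a compact regular frame with its frame of round ideals, which also appears in \cite[\S 2]{HT}.
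\end{remark}

\begin{remark}
The formula for $\tA$ occurs earlier, for Gelfand spectra, in the work of Spitters, Vickers and Wolters \cite{SVW}, which also proceeds through normal distributive lattices. Henry and Townsend credit Theorem 25 of that paper with, in effect, the same description of compact regular frames in a presheaf topos.

More recently, Aravantinos-Sotiropoulos, Karazeris and Wrigley \cite{AKW} showed that $\tA$ is the free internal frame on $A$. They work with the Joyal--Tierney description of internal frames \cite{JT}, for $\C$ with (weak) pullbacks. In that setting, Lemma \ref{lem:sections} and part 1 of Proposition \ref{prop:tilde} can be found in their paper, and our map $e$ is the restriction of their counit $\widetilde{L} \to L$. They also show that $\tA$ is Hausdorff when every $A(a)$ is. What the present note adds is that, for $L$ compact regular, this counit becomes invertible on restriction to $\widetilde{R \circ L}$, with the explicit inverse $\theta$, and that this gives the equivalence directly.
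\end{remark}

\begin{thebibliography}{9}

\bibitem{AKW}
V. Aravantinos-Sotiropoulos, P. Karazeris and J. Wrigley, \emph{Locales in presheaf toposes vs.\ presheaves of locales}, arXiv:2606.21273 (2026).

\bibitem{Banaschewski}
B. Banaschewski, \emph{Gelfand and exchange rings: their spectra in pointfree topology}, Arab. J. Sci. Eng. \textbf{25} (2000), 3--22.

\bibitem{HT}
S. Henry and C. Townsend, \emph{Compact Hausdorff locales in presheaf toposes}, Appl. Categ. Structures \textbf{31} (2023), article 45; arXiv:2208.04228.

\bibitem{Stone}
P. T. Johnstone, \emph{Stone Spaces}, Cambridge Studies in Advanced Mathematics 3, Cambridge University Press, 1982.

\bibitem{JT}
A. Joyal and M. Tierney, \emph{An extension of the Galois theory of Grothendieck}, Mem. Amer. Math. Soc. \textbf{51} (1984), no. 309.

\bibitem{MM}
S. Mac Lane and I. Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1992.

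\bibitem{SVW}
B. Spitters, S. Vickers and S. Wolters, \emph{Gelfand spectra in Grothendieck toposes using geometric mathematics}, Electron. Proc. Theor. Comput. Sci. \textbf{158} (2014), 77--107; arXiv:1310.0705.

\bibitem{Vermeulen}
J. J. C. Vermeulen, \emph{Some constructive results related to compactness and the (strong) Hausdorff property for locales}, in: Category Theory (Como, 1990), Lecture Notes in Math. 1488, Springer, 1991, 401--409.

\end{thebibliography}

\end{document}
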